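\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Backaction-Driven Transport of Bloch Oscillating Atoms at the Recoil Speed Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast cavity backaction can transport a Bloch oscillating Bose-Einstein condensate. We start from the mean-field equations with all bands included and take the recoil frequency to be the largest rate. We prove that the drift velocity is less than a quarter of the recoil velocity, and that unmodulated lasers pumping a multimode cavity can approach every velocity within this limit, uphill or downhill. Earlier predictions reach about a tenth of the limit or less. A single laser can exceed 45\% of it in either direction in a ring cavity, on a stable orbit where the atoms modulate the lattice at almost full depth. In a standing-wave cavity, optical hysteresis gives more than 56\% downhill even when the linewidth far exceeds the Bloch frequency, a regime where transport was expected to vanish.
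\end{abstract}

\maketitle

A constant force $F$ does not make a quantum particle drift through a perfect lattice. Bragg reflection returns it to its starting point at the Bloch frequency $\omega_B=Fd/\hbar$, where $d$ is the lattice spacing, as cold atoms show with particular clarity \cite{Ben96}. A drift appears if the lattice is modulated in step with this motion, because the two halves of the oscillation then fail to cancel \cite{Tho02,Hal10,Alb10,Kud11}.

Inside an optical cavity the atoms can supply the modulation themselves. Their Bloch oscillations move the cavity resonance and so change the light that confines them \cite{Ped09,Ven09}. This effect has been observed \cite{Kes16}, and related couplings have been proposed to synchronize and amplify the oscillations \cite{Sam15,Zha23}. Goldwin, Venkatesh, and O'Dell predicted that it produces directed transport in a ring cavity \cite{Gol14}, and later interpreted the transport as sideband cooling or amplification \cite{Ven16}. Their simulations and tight-binding theory describe a weakly modulated lattice, and give transport only when the cavity decay rate $\kappa$ is comparable to $\omega_B$.

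This leaves open how fast such transport can be, and whether the matching of $\kappa$ to $\omega_B$ is necessary. In this Letter we answer both questions in the regime where the atoms follow the lattice adiabatically. Our main result is that the velocities attainable through backaction fill the interval $|v_t|<\hbar k_r/4m$ to arbitrary accuracy, and never leave it. Here $m$ is the atomic mass and $k_r=\pi/d$. About half of this range is reached with one laser, and downhill transport needs no matching. All results are analytical, and are proved in the Supplemental Material.

We use the one-dimensional mean-field model of Ref.~\cite{Gol14}, which neglects collisions. The $z$ axis points along the force, so positive velocities are downhill. Lengths are in units of $1/k_r$, energies in units of $E_r=\hbar\omega_r=\hbar^2k_r^2/2m$, and cavity rates in units of $\omega_B$. A prime denotes a derivative with respect to $\tau=\omega_Bt$. We write the condensate as $\psi=e^{iqz}u$, with $u$ periodic and normalized and $q=q_0+\tau/\pi$. Then
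\begin{equation}
i\epsilon u'=Hu,\quad
H=(q-i\partial_z)^2-\tfrac12\re(Ze^{2iz}),
\label{atom}
\end{equation}
where $\epsilon=\omega_B/\omega_r$ and $s=|Z|$ is the lattice depth. In a ring cavity $Z=a_+a_-^*$, and the running waves obey
\begin{equation}
\begin{split}
a_+'&=-(\kappa-i\delta)a_++iGb^*a_-+h_+,\\
a_-'&=-(\kappa-i\delta)a_-+iGb\,a_++h_-,
\end{split}
\label{ring}
\end{equation}
with $b=\langle u|e^{2iz}|u\rangle$. For $N$ atoms with light shift $U_0$ per photon, $G=|U_0|N$ is the collective coupling and $\delta=\Delta_c-U_0N$ is the shifted pump detuning. The pump amplitudes $h_\pm$ are constant. These are Eqs.~(3)--(5) of Ref.~\cite{Gol14} in rescaled variables.

We also consider a standing-wave cavity, as in Refs.~\cite{Kes16,Ven16}, with one or more pumped longitudinal modes:
\begin{equation}
\begin{split}
a_j'&=-(\kappa_j-i\delta_j-i\sigma_jG\re b)\,a_j+h_j,\\
Z&=\textstyle\sum_j\sigma_j|a_j|^2 .
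\end{split}
\label{standing}
\end{equation}
The sign $\sigma_j=\pm1$ distinguishes modes with $\cos^2z$ and $\sin^2z$ profiles. With several modes we assume that their wave numbers are indistinguishable across the cloud and that their beat notes average out.

Our regime is $\epsilon\to0$ with the scaled cavity parameters fixed. Let $E(q,s)$ be the lowest band, and define the group velocity and the bunching by
\begin{equation}
v=\partial_qE,\qquad C=-2\partial_sE .
\end{equation}
Replacing $b$ by $CZ^*/s$ closes the field equations. For the ring this gives
\begin{equation}
a_\pm'=-\Big[\kappa-i\delta-iG\,\frac{C(q,s)}{s}\,|a_\mp|^2\Big]a_\pm+h_\pm .
\label{reduced}
\end{equation}
A similar elimination was introduced for thermal atoms by Els\"asser, Nagorny, and Hemmerich \cite{Els04}. Here it is controlled. Take any solution of the reduced equations that has $s>0$ whenever $q$ crosses the zone edge, and start the atoms in the lowest band. Over any fixed number of Bloch periods, the full equations then reproduce its fields, and the atomic velocity $(\hbar k_r/2m)\,v$, with errors $O(\epsilon)$. No restriction is placed on the modulation depth or the pump imbalance, and tight binding is not assumed.

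The transport velocity over one period is therefore
\begin{equation}
v_t=\frac{\hbar k_r}{4m}\,W,\qquad W=\int_{-1}^{1}v\big(q,s(q)\big)\,\dd q .
\label{W}
\end{equation}
In each period the force does work $WE_r$ on each atom, which moves $W/\epsilon$ sites. For $|q|<1$ the group velocity has the sign of $q$, and its magnitude falls from $2|q|$ to zero as the lattice deepens. Each half of the zone thus contributes between zero and one, with opposite signs, and
\begin{equation}
|W|<1 .
\label{limit}
\end{equation}
For comparison, the velocity formula of Ref.~\cite{Gol14} gives $|W|\approx0.02$ for the parameters quoted there and a depth of $4E_r$. That work reports a further factor of four from imbalanced pumping. An external controller could approach the bound~(\ref{limit}) by switching the lattice on and off. We now show what the atoms can do unaided.

Our first construction uses the ring cavity of Ref.~\cite{Gol14}, with one laser and balanced pumping. Let $W_{\rm s}$ be the supremum of $|W|$ over all full-depth sinusoidal modulations $s=s_0[1+\cos(\pi q+\phi)]$. We show that
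\begin{equation}
W_{\rm s}>0.45,
\label{Ws}
\end{equation}
and that \emph{for either direction of transport there are parameters for which Eq.~(\ref{reduced}) has an asymptotically stable periodic solution with $|W|$ arbitrarily close to $W_{\rm s}$}. The pump is detuned by about $+\omega_B$ for uphill motion and $-\omega_B$ for downhill motion, and $\kappa$ and $G$ are small in a fixed ratio. Light scattered by the atoms accumulates at the cavity frequency until it is as strong as the carrier. The beat between the two then extinguishes the lattice once per period. Stability includes perturbations that displace the lattice, so the solution survives a small pump imbalance.

Our second construction works in the opposite limit $\kappa\gg1$, where the velocity predicted in Ref.~\cite{Gol14} falls as $1/\kappa$. Take one standing-wave mode with $G\gg\kappa$, and tune the laser so that it is resonant when $C$ is just below $1/2$. From the zone center onward the cavity is nearly dark and the atoms fall freely. At the zone edge Bragg reflection raises $C$ to $1/2$, and the light switches on. The lattice then maintains the bunching that keeps it resonant, and slows the return motion. With a suitable pump power it goes dark again just before the zone center. We show that \emph{with $G/\kappa$, $\delta/\kappa$, and $h/\kappa$ suitably fixed, $W$ is arbitrarily close to}
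\begin{equation}
W_{\rm h}=\max_s\,[E(0,s)+s/4]>0.56
\label{Wh}
\end{equation}
\emph{for all sufficiently large $\kappa$}. The limiting velocity is independent of both the force and the linewidth. The underlying bistability was found by Venkatesh, Larson, and O'Dell \cite{Ven11}. They considered $\kappa\gg\omega_r$ and expected the resulting band loops to disrupt Bloch oscillations. In our regime the switching is fast compared with the Bloch period but slow on the scale of the band gap, so the atoms stay in the lowest band.

Our third construction shows that the bound~(\ref{limit}) is sharp for backaction alone. \emph{For every $W_0\in(-1,1)$ there is a finite set of constantly pumped modes~(\ref{standing}) such that, starting from a dark cavity at a suitable $q_0$, $W$ is arbitrarily close to $W_0$ in every period.} Only two linewidths are needed. The broad modes make the lattice bistable between very shallow and very deep states, and the narrow modes push it from one state to the other. The switching thresholds depend on $q$, which locks this relaxation oscillation to the Bloch oscillation. If the lattice turns on at $q_a\in(0,1)$ and off at $q_b\in(1,2)$, then $W$ approaches
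\begin{equation}
W_0=q_a^2-(2-q_b)^2 ,
\label{W0}
\end{equation}
and both switching points can be chosen at will.

For $^{88}$Sr in a 689~nm lattice the limit is $1.6$~mm/s. We have not determined how closely present experiments could approach it, since our results are asymptotic and we give no numerical thresholds for the separations of scale. In physical units the first construction needs $\kappa\ll\omega_B\ll\omega_r$, with the fields prepared near the stable orbit. The second needs $\omega_B\ll\kappa\ll\omega_r$, and we do not claim that it is stable in a ring cavity. Both require a smaller $\kappa/\omega_r$ than that of Ref.~\cite{Kes16}. The third uses many modes and is meant as a proof of sharpness. In all cases the number of periods is fixed before $\epsilon\to0$, because Landau-Zener loss eventually depletes the band. The bound does not apply to fields that vary at the recoil frequency, such as a rapidly moving lattice.

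In conclusion, adiabatic Bloch oscillations can exchange at most one recoil energy per atom and per period with the cavity light, and backaction can approach this value in both directions. One laser suffices for about half of it, some twenty times the figure originally predicted for balanced pumping. Optical hysteresis provides a second transport mechanism, which does not require the cavity to resolve the Bloch frequency.

\begin{thebibliography}{99}
\bibitem{Ben96} M. Ben Dahan \emph{et al.}, Phys. Rev. Lett. \textbf{76}, 4508 (1996).
\bibitem{Tho02} Q. Thommen, J. C. Garreau, and V. Zehnl\'e, Phys. Rev. A \textbf{65}, 053406 (2002).
\bibitem{Hal10} E. Haller \emph{et al.}, Phys. Rev. Lett. \textbf{104}, 200403 (2010).
\bibitem{Alb10} A. Alberti \emph{et al.}, New J. Phys. \textbf{12}, 065037 (2010).
\bibitem{Kud11} K. Kudo and T. S. Monteiro, Phys. Rev. A \textbf{83}, 053627 (2011).
\bibitem{Ped09} B. M. Peden \emph{et al.}, Phys. Rev. A \textbf{80}, 043803 (2009).
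\bibitem{Ven09} B. P. Venkatesh \emph{et al.}, Phys. Rev. A \textbf{80}, 063834 (2009).
\bibitem{Kes16} H. Ke{\ss}ler, J. Klinder, B. P. Venkatesh, Ch. Georges, and A. Hemmerich, arXiv:1606.08386.
\bibitem{Sam15} M. Samoylova \emph{et al.}, arXiv:1503.05616.
\bibitem{Zha23} H. Zhang, A. Chu, C. Luo, J. K. Thompson, and A. M. Rey, arXiv:2301.08296.
\bibitem{Gol14} J. Goldwin, B. P. Venkatesh, and D. H. J. O'Dell, Phys. Rev. Lett. \textbf{113}, 073003 (2014).
\bibitem{Ven16} B. P. Venkatesh, D. H. J. O'Dell, and J. Goldwin, Atoms \textbf{4}, 2 (2016); arXiv:1511.08362.
\bibitem{Els04} Th. Els\"asser, B. Nagorny, and A. Hemmerich, Phys. Rev. A \textbf{69}, 033403 (2004).
\bibitem{Ven11} B. P. Venkatesh, J. Larson, and D. H. J. O'Dell, Phys. Rev. A \textbf{83}, 063606 (2011).
\bibitem{Kat50} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
\bibitem{Fra19} R. L. Frank and Z. Gang, arXiv:1906.07908; C. Fermanian Kammerer and A. Joye, arXiv:1906.11069.
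\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed. (Cambridge, 1927), Chap.~XIX.
\bibitem{GH} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields} (Springer, 1983), Theorem 4.1.1.
\bibitem{Kha} H. K. Khalil, \emph{Nonlinear Systems}, 3rd ed. (Prentice Hall, 2002), Chap.~11.
\bibitem{Gla79} L. Glass and M. C. Mackey, J. Math. Biol. \textbf{7}, 339 (1979).
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material}\\[2ex]
\parbox{14cm}{We justify the reduced field equations, derive the band properties behind the speed limit, and prove that the three constructions of the main text give the stated velocities.}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetable}{S\arabic{table}}

We begin with the reduction. The argument adapts the usual adiabatic estimate \cite{Kat50} to a Hamiltonian that depends on the state; see Ref.~\cite{Fra19} for related nonlinear theorems. Collect the field quadratures in a vector $x$. Both (\ref{ring}) and (\ref{standing}) have the form $x'=X(x,b)$, $Z=Z(x)$, with $X$ and $Z$ smooth. The lowest eigenvalue $E$ of $H$ is simple unless $s=0$ and $q$ is an odd integer. Let $P$ be its projector, $Q=1-P$, and $R=(H-E)^{-1}Q$, and let $B=CZ^*/s$ be the value of $b$ in the eigenstate. By hypothesis the reduced solution avoids the degeneracies. Hence $P$, $R$, and $B$ are smooth functions of $(q,x)$ in a compact tube around it. The following estimates hold while the true solution stays in this tube, with constants independent of $\epsilon$.

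Remove a global phase so that $i\epsilon u'=(H-E)u$. Since $|b|\le1$, the derivative $x'$ is bounded. Since $|b-B|\le4\|Qu\|$, we have
\begin{equation}
P'=K+O(\|Qu\|),\qquad K=\pi^{-1}\partial_qP+\partial_xP\cdot X(x,B).
\end{equation}
The operator $K$ is a smooth function of $(q,x)$ alone, and $KP=QKP$ because $K$ is a derivative of a projector. We also have $(Pu)'=P'u$, so $RKPu$ has a bounded derivative. Finally, $(Qu)'=-i\epsilon^{-1}(H-E)Qu-KPu+O(\|Qu\|)$. The vector $g=Qu-i\epsilon RKPu$ therefore obeys
\begin{equation}
g'=-i\epsilon^{-1}(H-E)g+O(\|g\|+\epsilon).
\end{equation}
The first term conserves the norm, and $g(0)=O(\epsilon)$. Gronwall's inequality gives $\|Qu\|=O(\epsilon)$, and hence $b=B+O(\epsilon)$. A second use of Gronwall's inequality shows that $x$ is within $O(\epsilon)$ of the reduced solution. For small $\epsilon$ it therefore never leaves the tube.

The atomic velocity is $2\langle\Pi\rangle$ in units of $\hbar k_r/2m$, where $\Pi=q-i\partial_z$. We have $\langle H\rangle'=2\langle\Pi\rangle/\pi+O(1)$ and $\langle\Pi^2\rangle=\langle H\rangle+O(1)$, so $\|\Pi u\|$ stays bounded. Choose the phase of the eigenvector $\varphi$ so that $u-\varphi=O(\epsilon)$. Then
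\begin{equation}
\langle u|\Pi|u\rangle-\langle\varphi|\Pi|\varphi\rangle
=\langle u-\varphi|\Pi u\rangle+\langle\Pi\varphi|u-\varphi\rangle=O(\epsilon),
\end{equation}
and $2\langle\varphi|\Pi|\varphi\rangle=v$. This proves the reduction and Eq.~(\ref{W}). For a wave packet supported on a narrow range $\Delta q$ of quasimomenta, each component obeys Eq.~(\ref{atom}), and $b$ and $B$ become weighted means. Taking the supremum of $\|g\|$ over components gives the same result for the centroid, with error $O(\epsilon+\Delta q)$. From here on we work with the reduced equations.

We next derive the properties of the band. For $Z=s>0$, $H$ is tridiagonal in the plane-wave basis, with off-diagonal elements $-s/4$. Its lowest eigenvector thus has positive coefficients. The density, scaled to unit mean, is then $\rho=\sum_n\rho_ne^{2inz}$ with $\rho_n=\rho_{-n}>0$, $\rho_0=1$, and $\rho_1=C$. Products of Mathieu solutions satisfy the classical equation $\partial_z^3\rho=4(V-E)\partial_z\rho+2\rho\,\partial_zV$ \cite{WW}, where $V=-(s/2)\cos2z$. Its Fourier components are
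\begin{equation}
8n(n^2-E)\rho_n=s\,[(2n-1)\rho_{n-1}+(2n+1)\rho_{n+1}].
\label{rec}
\end{equation}
Multiply the $q$ derivative of Eq.~(\ref{rec}) by $\rho_n$, subtract Eq.~(\ref{rec}) times $\partial_q\rho_n$, and sum over $n\ge1$. The right side telescopes, leaving $s\,\partial_qC=8v\sum_{n\ge1}n\rho_n^2$. Since $\partial_qC=-2\partial_sv$, integration gives
\begin{equation}
v(q,s)=2q\exp\Big[-4\int_0^s\frac{\dd\tilde s}{\tilde s}\sum_{n\ge1}n\rho_n^2\Big],\qquad|q|<1 .
\label{vel}
\end{equation}
Second-order perturbation theory gives $\partial_sC>0$. A localized trial function gives $-sC/2\le E\le-s/2+O(\sqrt s)$, so $C\to1$ as $s\to\infty$. It follows that $|v|$ decreases strictly from $2|q|$ to zero as $s$ grows, which proves Eq.~(\ref{limit}). It also follows that $\partial_qC>0$ for $0<q<1$ and $s>0$. Both $E$ and $C$ are even in $q$ with period 2. As $s\to0$, $C\to0$ for $|q|<1$, whereas $C(1,s)\to1/2$. The case $n=1$ of Eq.~(\ref{rec}) gives one more bound,
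\begin{equation}
C\ge\frac{s}{8(1-E)} .
\label{Clow}
\end{equation}

A few values of $E$ will be needed. They can be checked by hand from the standard continued fraction
\begin{equation}
E=q^2-\frac{\lambda^2}{D_+}-\frac{\lambda^2}{D_-},\qquad
D_\pm=(2\pm q)^2-E-\frac{\lambda^2}{(4\pm q)^2-E-\cdots},\qquad\lambda=\frac s4,
\label{cf}
\end{equation}
taking the root for which all denominators are positive. In particular $E(0,2)=-0.1218$, $E(1,2)=0.4707$, and $E(0,5.2)=-0.730$.

To prove Eq.~(\ref{Ws}), take $s(q)=6[1-\cos\pi(q-0.6)]$. For $0\le q\le1$ we have $s(q)\le s(-q)$, so the integrand in
\begin{equation}
W=\int_0^1\big[v\big(q,s(q)\big)-v\big(q,s(-q)\big)\big]\dd q
\end{equation}
is nonnegative. We keep only $0.2\le q\le0.9$. On each subinterval we replace $s(q)$ by a constant upper bound and $s(-q)$ by a constant lower bound. This can only reduce the integral, and it turns each piece into a difference of band energies. The pieces are listed in Table~\ref{tab}. They sum to $0.464$ with an error of at most $0.012$, so $W_{\rm s}>0.45$.

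\begin{table}[h]
\caption{Lower bound on $W_{\rm s}$. The energies solve Eq.~(\ref{cf}) at the stated depth, to within $0.001$.}
\label{tab}
\begin{tabular}{c@{\qquad}c@{\qquad}r@{\qquad}r@{\qquad}r}
\hline
$[q_1,q_2]$ & depth bound & $E(q_1)$ & $E(q_2)$ & contribution\\
\hline
$[0.2,0.3]$ & $s(q)\le4.2$ & $-0.473$ & $-0.443$ & $0.030$\\
$[0.3,0.4]$ & $s(q)\le2.5$ & $-0.114$ & $-0.058$ & $0.056$\\
$[0.4,0.8]$ & $s(q)\le1.2$ & $0.107$ & $0.528$ & $0.421$\\
$[0.8,0.9]$ & $s(q)\le2.5$ & $0.249$ & $0.308$ & $0.059$\\
$[0.2,0.7]$ & $s(-q)\ge9.5$ & $-1.981$ & $-1.921$ & $-0.060$\\
$[0.7,0.9]$ & $s(-q)\ge6$ & $-0.781$ & $-0.739$ & $-0.042$\\
\hline
\end{tabular}
\end{table}

We now prove that the ring cavity generates such a modulation by itself. Choose the origin of time so that $\tau=\pi q$, fix $\nu=\pm1$, and set
\begin{equation}
\delta=\nu+G\delta_1,\qquad\kappa=G\kappa_1,\qquad h_\pm=-i\nu A,\qquad A>0 .
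\end{equation}
Introduce variables $I$, $\phi$, and $\zeta$ through
\begin{equation}
a_\pm=a\pm\xi,\qquad a=A+\sqrt I\,e^{i\nu\chi},\qquad\xi=\zeta e^{i\nu\chi},\qquad\chi=\tau+\phi .
\end{equation}
Their derivatives are $G$ times functions that are $2\pi$-periodic in $\tau$. The averaging theorem \cite{GH} states that, for a smooth system of this form, a linearly stable fixed point of the period-averaged equations yields an asymptotically stable periodic solution within $O(G)$ of it when $G$ is small. It is therefore enough to find such a fixed point.

Let a bar denote the average over $\tau$. For $\zeta=0$ the depth is $s=A^2+I+2A\sqrt I\cos\chi$. Since $E$ returns to its initial value after a period, $W=\frac12\oint C\,\dd s=-2\pi A\sqrt I\;\av{C\sin\chi}$. Averaging Eq.~(\ref{reduced}) then gives
\begin{equation}
I'=2G\,(Y-\kappa_1I),\qquad
\phi'=\nu G\,(\delta_1-2\partial_I\av E),\qquad
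Y\equiv\nu\,\partial_\phi\av E=-\frac{\nu W}{2\pi}.
\label{avg}
\end{equation}
When $I=A^2=s_0/2$, the depth is $s_0(1+\cos\chi)$. On this two-parameter family $Y$ is bounded, continuous, and odd in $\phi$. Take a small $\mu>0$, and choose $(s_0,\phi)$ to maximize $Y-\mu s_0$. As $\mu\to0$, the value of $2\pi Y$ at the maximizer tends to $W_{\rm s}$. We may thus assume $|W|>0.45$ and $Y>\mu s_0$. We also have $\phi\ne0$, so the zero of $s$ misses the zone edge and the vector field is smooth near this orbit. We make it a fixed point by choosing $\kappa_1=Y/I$ and $\delta_1=2\partial_I\av E$.

At the maximizer $\partial_\phi Y=0$. Varying $I$ at fixed $A$ gives $\partial_Is=1+\cos\chi$, which is the same as varying $s_0$, so $\partial_IY=\mu$. The Jacobian of Eq.~(\ref{avg}) is therefore triangular, with eigenvalues
\begin{equation}
-2G(\kappa_1-\mu)\qquad\text{and}\qquad-2G\mu .
\end{equation}
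Both are negative, because $\kappa_1=2Y/s_0>2\mu$.

It remains to check the antisymmetric mode $\xi$, which displaces the lattice. It does not change $s$ at first order, so it decouples and obeys $\xi'=-(\kappa-i\delta)\xi-iG(C/s)a^2\xi^*$. On our orbit $a^2/s=e^{i\nu\chi}$. With $m_0=\av C$ and $m_1=\av{Ce^{-i\nu\chi}}$, the averaged equation is
\begin{equation}
\zeta'=-G\,[(\kappa_1-i\delta_1)\zeta+im_1\zeta^*].
\end{equation}
This is stable if $|m_1|^2<\kappa_1^2+\delta_1^2$. The fixed-point conditions read $\kappa_1-i\delta_1=i(m_0+m_1)$, so we need $m_0+2\re m_1=\av{C(1+2\cos\chi)}>0$. The weight $1+2\cos\chi$ contributes $1/2+2/\pi>1.136$ on the set $\cos\chi\ge0$, where $s\ge s_0$. It is negative only for $\cos\chi<-1/2$, where $s<s_0/2$, and there it contributes $1/3-\sqrt3/\pi>-0.219$. By the monotonicity of $C$,
\begin{equation}
\av{C(1+2\cos\chi)}\ge1.136\,C(0,s_0)-0.219\,C(1,s_0/2).
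\label{sine}
\end{equation}
The case $s_0\le1$ cannot occur, since it would give $|W|\le1-[E(1,2)-E(0,2)]<0.41$. For $1\le s_0\le2$, Eq.~(\ref{Clow}) and $E(0,1)>-0.122$ give $C(0,s_0)>0.111$. The trial function $\cos z$ gives $E(1,1)\le3/4$, so $C(1,s_0/2)\le2[E(1,1)-E(1,2)]<0.56$. For $s_0\ge2$, Eq.~(\ref{Clow}) gives $C(0,s_0)>0.222$, while $C<1$. In both cases the right side of Eq.~(\ref{sine}) is positive. This completes the first construction, with $\nu=+1$ uphill and $\nu=-1$ downhill.

We turn to hysteresis in a single standing-wave mode with $\sigma=1$. Fix $0<C_*<1/2$. Define $s_*(q)$ by $C(q,s_*)=C_*$, with $s_*(1)=0$. This function is continuous and strictly decreasing on $[0,1]$. Fix small numbers $\gamma,w>0$, and set
\begin{equation}
S=s_*(\gamma),\qquad G=\kappa/w,\qquad\delta=-GC_*,\qquad h=\kappa\sqrt S .
\end{equation}
The field equation becomes
\begin{equation}
\kappa^{-1}a'=-a+iw^{-1}\,[C(q,|a|^2)-C_*]\,a+\sqrt S .
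\label{fast}
\end{equation}
It leaves the disk $|a|^2\le S$ invariant, and we start at $q=0$ anywhere in this disk. If $q$ is frozen, the equilibria correspond to the roots of
\begin{equation}
\Phi_q(s)\equiv s\,\big\{w^2+[C(q,s)-C_*]^2\big\}=Sw^2 .
\label{Phi}
\end{equation}
The right side of Eq.~(\ref{fast}) has divergence $-2$ everywhere, and Jacobian determinant $w^{-2}\partial_s\Phi_q$. An equilibrium is thus linearly stable when $\partial_s\Phi_q>0$. Negative divergence excludes closed orbits. By the Poincar\'e-Bendixson theorem, a stable equilibrium that is also unique attracts the whole disk.

Two stable branches matter. For $|q|\le1-\gamma$ and small $w$, the implicit function theorem gives a dark branch $s=O(w^2)$, on which $\partial_s\Phi_q\approx C_*^2>0$. At $q=0$ this is the only root. Indeed, every root has $s\le S$, hence $C\le C(0,S)<C_*$, and Eq.~(\ref{Phi}) then forces $s=O(w^2)$. For $\gamma<q<2-\gamma$ we have $\Phi_q(s_*)=s_*w^2<Sw^2$, and $\partial_s\Phi_q\ge w^2$ for $s\ge s_*$. There is therefore a smooth, stable, bright branch with $s>s_*$. At $q=1$ it is the only root, since $s_*(1)=0$. For $q\ne1$, Eq.~(\ref{Phi}) shows that it tends to $s_*(q)$ as $w\to0$.

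Now let $\kappa\to\infty$ at fixed $w$. The right side of Eq.~(\ref{fast}) is jointly continuous in $(q,a)$, and is smooth in $a$ at $q=0$ and $q=1$. Over any fixed interval of $\kappa\tau$ near these points, the motion converges uniformly to the frozen motion. The field is thus reset to the dark branch at each zone center, and to the bright branch at each zone edge. In particular $s>0$ at the edge, as the reduction requires. Tikhonov's theorem \cite{Kha} states that a solution starting near a smooth, linearly stable branch follows it over compact intervals as $\kappa\to\infty$. The field is therefore dark on $[0,1-\gamma]$ and bright on $[1,2-2\gamma]$. The rest of the period contributes at most $6\gamma$ to $|W|$. Taking $\kappa$ large and then $w$ small gives, in every period,
\begin{equation}
W=\int_0^12q\,\dd q+\int_1^2v\big(q,s_*(q)\big)\,\dd q+O(\gamma).
\end{equation}
Define $T(q)=\max_{s\ge0}[E(q,s)+C_*s/2]$. The maximum is attained at $s_*$, so $\dd T/\dd q=v(q,s_*)$. Also $T(1)=1$ and $T(2)=T(0)$. Hence $W=T(0)+O(\gamma)$, which tends to $W_{\rm h}$ as $\gamma\to0$ and $C_*\to1/2$. Choosing $s=5.2$ shows that $W_{\rm h}\ge E(0,5.2)+1.3>0.56$, and completes the second construction.

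The third construction has two steps. We first show that a comb of constant pumps produces a rate equation with a source of our choosing. Since $Z$ is now real and may have either sign, we extend $C$ to an odd function of $Z$ and write $\beta(\tau)=C(q,Z)$. Let $p\ge0$ be smooth and compactly supported, with transform $\hat p(\theta)=\int p(c)e^{-ic\theta}\dd c$. Consider initially empty modes with common $\kappa$ and $\sigma$, and with
\begin{equation}
\delta_j=-\sigma Gc_j,\qquad h_j^2=\frac{G\,p(c_j)\,\Delta c}{2\pi},\qquad c_j=j\,\Delta c .
\end{equation}
Only finitely many are pumped. Their total intensity $n=\sum_j|a_j|^2$ obeys $n'=-2\kappa n+\Sigma$, where $\Sigma=2\sum_jh_j\re a_j$. Solving Eq.~(\ref{standing}) for $a_j$ and letting $\Delta c\to0$ gives
\begin{equation}
\Sigma\to\frac1\pi\re\int_0^{G\tau}\dd\theta\;\hat p(\theta)
\exp\Big[-\frac{\kappa\theta}{G}+iG\int_{\tau-\theta/G}^{\tau}\beta(\tilde\tau)\,\dd\tilde\tau\Big].
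\label{comb}
\end{equation}
The damping factor makes this convergence uniform in $\tau$ and in the history of $\beta$. The right side is bounded by $\|\hat p\|_1/\pi$, so $n'$ is bounded independently of $G$. Hence $\beta$ has a Lipschitz constant independent of $G$, as long as $Z$ stays away from zero near the zone edge. The exponent in Eq.~(\ref{comb}) is then $i\theta\beta(\tau)+O[(\theta+\theta^2)/G]$. Because $\hat p$ decays rapidly, Fourier inversion gives $\Sigma\to p(\beta)$ as $G\to\infty$, uniformly for $\tau\ge G^{-1/2}$. The intensity built up before that time tends to zero.

Two such combs with opposite $\sigma$ give a source of either sign, and so approximate any continuous function of $\beta$. We use one pair with linewidth $k/2\pi$ and source $kL(\beta)/\pi$. We use a second pair with a very small linewidth and source $M(\beta)/\pi$, and call its contribution to the lattice $y$. Let $s_q(c)$ be the solution of $C(q,s)=c$. It is smooth for $|q|<1$ and $|c|<1$, and for all $q$ when $1/2<c<1$. With $q$ as the time variable,
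\begin{equation}
\frac{\dd Z}{\dd q}=k\,[y-\Gamma_q(\beta)]+M(\beta)+e_1,\qquad
\frac{\dd y}{\dd q}=M(\beta)+e_2,\qquad
\Gamma_q(c)=s_q(c)-L(c).
\label{relax}
\end{equation}
The errors $e_{1,2}$ include the damping of $y$. For fixed $k$ they can be made uniformly small, while $y$ stays bounded and the gap stays open.

The second step is to choose $L$ and $M$. The idea of locking a relaxation oscillator through a modulated threshold is a standard one \cite{Gla79}. Fix $0<q_a<1<q_b<2$ and $0<c_a<1/2<c_b<1$. Let $L$ interpolate linearly between the values $2\Lambda$, $-\Lambda$, and $\Lambda$ at $c=0$, $c_a$, and $c_b$, and be constant outside $[0,c_b]$. Then $\Gamma_q$ increases on a dark branch $c<c_a$ and on a bright branch $c>c_b$. For large $\Lambda$ it decreases between them, for all $q$ in a neighborhood of $[q_b-2,q_a]$. The two branches end at the thresholds
\begin{equation}
y_a(q)=s_q(c_a)+\Lambda,\qquad y_b(q)=s_q(c_b)-\Lambda .
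\end{equation}
Let $M$ be continuous, equal to $r_+$ on a neighborhood of $c\le c_a$, and equal to $-r_-$ on a neighborhood of $c\ge c_b$, where
\begin{equation}
r_+=\frac{y_a(q_a)-y_b(q_b)}{2+q_a-q_b},\qquad
r_-=\frac{y_a(q_a)-y_b(q_b)}{q_b-q_a}.
\end{equation}
These rates grow with $\Lambda$, whereas the slopes of the thresholds do not. We take $\Lambda$ so large that both rates exceed the magnitudes of the slopes on the intervals concerned, and that $y_b<0$.

In the limit $k\to\infty$, $e_{1,2}\to0$, Eq.~(\ref{relax}) has the following cycle. On the dark branch $y$ rises at rate $r_+$ and meets $y_a$ at $q_a$. The lattice jumps to the bright branch, where $y$ falls at rate $r_-$ and meets $y_b$ at $q_b$. The lattice then jumps back, and the cycle closes after one Bloch period. The zone edge is crossed on the bright branch, so the gap stays open. On the dark branch $0<\beta\le c_a$, since $y>\Gamma_q(0)=-2\Lambda$.

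To test the locking, let $\ell_a=\partial_qy_a(q_a)$ and $\ell_b=\partial_qy_b(q_b)$. From $\partial_qs_q=-\partial_qC/\partial_sC$ we have $\ell_a<0<\ell_b$. Small shifts $d_1,d_2,d_3$ of successive on, off, and on times satisfy $(r_-+\ell_a)d_1=(r_-+\ell_b)d_2$ and $(r_+-\ell_b)d_2=(r_+-\ell_a)d_3$. The multiplier of the cycle is therefore
\begin{equation}
\frac{d_3}{d_1}=\frac{(r_-+\ell_a)(r_+-\ell_b)}{(r_-+\ell_b)(r_+-\ell_a)}\in(0,1).
\end{equation}
Let $q_0$ be the point of the dark stage at which $y=0$. The limiting one-period map at $q_0$ sends any short interval $J$ centered on $y=0$ into its own interior.

This trapping survives at finite $k$. For any $\eta>0$ and large $k$, wherever $|y-\Gamma_q(\beta)|\ge\eta$ the derivative $\dd Z/\dd q$ has the sign of $y-\Gamma_q$ and magnitude at least $k\eta/2$. Since $Z$ is a single real variable, it is confined to a thin strip around its branch until $y$ nears the threshold. The threshold is crossed at a nonzero rate, because $M$ is constant near the end of the branch. Once it is crossed, $Z$ reaches the other branch in a time $O(1/k\eta)$. The switching times and the one-period map thus converge uniformly to their limits. For large $k$ and small errors, the set $\{y\in J,\ |\beta|\le c_a\}$ at $q_0$ is mapped into itself. It contains the dark cavity. Trajectories from it keep $y$ bounded and the gap open, so the error bounds continue to hold in every period by induction.

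Finally, the depth is at most about $s_q(c_a)$ in the dark stage and at least about $s_q(c_b)$ in the bright stage. These tend to zero and infinity as $c_a\to0$ and $c_b\to1$. By Eq.~(\ref{vel}),
\begin{equation}
W\to\int_{q_b-2}^{q_a}2q\,\dd q=q_a^2-(2-q_b)^2 ,
\end{equation}
which is Eq.~(\ref{W0}) and takes every value in $(-1,1)$. For a given tolerance the choices are made in this order: $c_a$ and $c_b$; $\Lambda$; $J$; $k$; the small linewidth and the smooth sources; $G$; $\Delta c$; and last, for a given number of periods, $\epsilon$.

\end{document}
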